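\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ATElasso}{\widehat{ATE}_{\textnormal{Lasso}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Asymptotic normality of Lasso-adjusted treatment effect estimates from a single coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Bloniarz, Liu, Zhang, Sekhon and Yu that the Lasso-adjusted estimator of the average treatment effect is asymptotically normal under the Neyman-Rubin model. Their moment, sparsity, design and tuning conditions are kept unchanged. Earlier proofs need a concentration inequality and a central limit theorem for sampling without replacement, which are established by unrelated arguments. We obtain both from one coupling of the treatment assignment with independent coin flips, using only Hoeffding's lemma and Lyapunov's theorem. Like the original proof, ours lets the number of covariates tend to infinity. We treat a fixed number of covariates separately: the conclusion then holds for a well-conditioned design, and an example shows that it can fail otherwise.

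\medskip
\noindent\textbf{Keywords:} Complete randomization, regression adjustment, Lasso, H\'ajek coupling, sampling without replacement
\end{abstract}

\section{Introduction}

In a randomized experiment, inference can rest on the random assignment alone. The model of Neyman \cite{neyman} and Rubin \cite{rubin} makes this precise by holding outcomes and covariates fixed and letting only the treatment group vary. Within this model, least squares adjustment for a few covariates, fitted separately in each group, cannot hurt asymptotic precision \cite{lin}. Many experiments record too many covariates for least squares, and the Lasso \cite{tibshirani} is then a natural replacement. Bloniarz et al.\ \cite{bloniarz} justified this choice by proving that the resulting estimator is asymptotically normal, under fourth moment conditions and without a linear model.

The probabilistic difficulty is that the treatment indicators are dependent, because the group sizes are fixed. The dependence is dealt with twice in \cite{bloniarz}. The leading term of the estimator is handled by quoting a finite-population central limit theorem. The error due to the Lasso is handled by an extension of Massart's inequality, which is proved by a recursive decomposition into blocks and then applied in three further lemmas.

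In this paper, we deal with the dependence once. Following H\'ajek \cite{hajek}, flip an independent coin $W_i$ with success probability $\pi$ for each individual, where $\pi$ is the treated fraction. Then change as few results as possible, chosen at random, to reach the required group size. This produces the assignment $T$. Few results are changed, so a sum over the treatment group is close to an independent sum, and this gives the normal limit. Moreover, symmetry forces
\[
E[W_i-\pi\mid T]=\kappa\,(T_i-\pi)\quad\text{for a constant }\kappa\to1 .
\]
Up to the factor $\kappa$, a centered sum over the treatment group is therefore a conditional expectation of the same independent sum, and Jensen's inequality gives concentration. One union bound and a short deterministic estimate for the Lasso finish the proof. The complete argument is in Appendices~\ref{app:main} and~\ref{app:lasso}.

One point about the statement needs care. The proof in \cite{bloniarz} uses that the number of covariates $p$ tends to infinity, although this is not among the listed conditions. We make the assumption explicit. We also prove the fixed-$p$ case discussed in \cite[Remark 5]{bloniarz}, and show that the listed conditions alone do not suffice when $p$ is fixed.

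\section{Framework and definitions}

Each of $n$ individuals has a potential outcome $a_i$ under treatment, a potential outcome $b_i$ under control, and covariates $\bx_i=(x_{i1},\dots,x_{ip})^T$. These are fixed numbers. The treatment group $A$ is uniformly distributed over the subsets of $\{1,\dots,n\}$ of a given size $n_A$, and the control group $B$ is its complement, of size $n_B=n-n_A$. We write $T_i=1$ for $i\in A$ and $T_i=0$ for $i\in B$. The experimenter sees $a_i$ for $i\in A$ and $b_i$ for $i\in B$.

For any quantity $z_i$, the averages over the population, over $A$ and over $B$ are $\bar z$, $\bar z_A$ and $\bar z_B$. Limits are taken along a sequence of populations with $n\to\infty$, and dependence on $n$ is left out of the notation.

\section{Treatment effect estimation}

The target is the average treatment effect $ATE=\bar a-\bar b$. Given tuning parameters $\lambda_a$ and $\lambda_b$, choose any
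\[
\hat\bbeta^{(a)}\in\argmin_{\bbeta}\Big\{\frac1{2n_A}\sum_{i\in A}\big(a_i-\bar a_A-(\bx_i-\bar\bx_A)^T\bbeta\big)^2+\lambda_a\sum_{j=1}^p|\beta_j|\Big\},
\]
and define $\hat\bbeta^{(b)}$ in the same way from $B$, the $b_i$ and $\lambda_b$. The estimator of \cite{bloniarz} is
\begin{equation}\label{eq:estimator}
\ATElasso=\big[\bar a_A-(\bar\bx_A-\bar\bx)^T\hat\bbeta^{(a)}\big]-\big[\bar b_B-(\bar\bx_B-\bar\bx)^T\hat\bbeta^{(b)}\big].
\end{equation}

\section{Theoretical results}

\subsection{Notation}

We write $\|\cdot\|_q$ for the $l_q$ norm of a vector and $\|\cdot\|_{\max}$ for the largest absolute entry of a matrix. The restriction of $\bh$ to an index set $S$ is $\bh_S$. The population covariance matrix of the covariates is $\Sigma=n^{-1}\sum_i(\bx_i-\bar\bx)(\bx_i-\bar\bx)^T$.

\subsection{Decomposition of the potential outcomes}

Fix deterministic vectors $\bbeta^{(a)},\bbeta^{(b)}\in\mathbb R^p$, and define residuals by
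\begin{equation}\label{eq:decomp}
a_i=\bar a+(\bx_i-\bar\bx)^T\bbeta^{(a)}+e_i^{(a)},\qquad
b_i=\bar b+(\bx_i-\bar\bx)^T\bbeta^{(b)}+e_i^{(b)}.
\end{equation}
Both residuals have population mean zero. Their population variances and covariance are denoted by $\sigma^2_{e^{(a)}}$, $\sigma^2_{e^{(b)}}$ and $\sigma_{e^{(a)}e^{(b)}}$, all with divisor $n$.

\subsection{Conditions}

The definitions and conditions below are those of \cite{bloniarz}, with the same numbering.

\begin{condition}\label{c:prob}
$n_A/n\to p_A\in(0,1)$. We set $p_B=1-p_A$.
\end{condition}

\begin{condition}\label{c:moment}
For a constant $L>0$, the averages $n^{-1}\sum_i(x_{ij}-\bar x_j)^4$, $n^{-1}\sum_i(e_i^{(a)})^4$ and $n^{-1}\sum_i(e_i^{(b)})^4$ are at most $L$ for all $n$ and $j$.
\end{condition}

\begin{condition}\label{c:limit}
$\sigma^2_{e^{(a)}}$, $\sigma^2_{e^{(b)}}$ and $\sigma_{e^{(a)}e^{(b)}}$ have finite limits.
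\end{condition}

\begin{defn}\label{d:s}
$S$ is the union of the supports of $\bbeta^{(a)}$ and $\bbeta^{(b)}$, and $s$ is the size of the larger support.
\end{defn}

\begin{defn}
$\delta_n=\max_{\omega\in\{a,b\}}\max_j\big|n^{-1}\sum_i(x_{ij}-\bar x_j)e_i^{(\omega)}\big|$.
\end{defn}

\begin{condition}\label{c:scaling}
$s\,\delta_n\sqrt{\log p}\to0$ and $(s\log p)/\sqrt n\to0$.
\end{condition}

\begin{condition}\label{c:cone}
For constants $C>0$ and $\xi>1$,
\[
\|\bh_S\|_1\le Cs\|\Sigma\bh\|_\infty\quad\text{whenever}\quad\|\bh_{S^c}\|_1\le\xi\|\bh_S\|_1 .
\]
\end{condition}

\begin{condition}\label{c:lambda}
Put $\tau=\min\{1,(3p_A)^2,(3p_B)^2\}/70$ and $t_A=p_A^{-1}\sqrt{2L(\log p)/n}$. For constants $0<\eta<(\xi-1)/(\xi+1)$ and $1/\eta<M<\infty$,
\[
\eta^{-1}\big(2(1+\tau)t_A+\delta_n\big)<\lambda_a\le M\big(2(1+\tau)t_A+\delta_n\big),
\]
and $\lambda_b$ satisfies the same bounds with $t_B=p_B^{-1}\sqrt{2L(\log p)/n}$ in place of $t_A$.
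\end{condition}

\begin{thm}[{\cite[Theorem 1]{bloniarz}}]\label{thm:main}
Let $p\to\infty$, and suppose that Conditions \ref{c:prob}--\ref{c:lambda} hold for some $\bbeta^{(a)}$ and $\bbeta^{(b)}$. Then
\begin{equation}\label{eq:clt}
\sqrt n\,\big(\ATElasso-ATE\big)\stackrel{d}{\to}\mathcal N(0,\sigma^2),
\end{equation}
where
\[
\sigma^2=\lim_{n\to\infty}\Big[\frac{p_B}{p_A}\sigma^2_{e^{(a)}}+\frac{p_A}{p_B}\sigma^2_{e^{(b)}}+2\sigma_{e^{(a)}e^{(b)}}\Big].
\]
\end{thm}

\begin{rem}
Our proof uses Definition~\ref{d:s} only through the inequalities
\begin{equation}\label{eq:sparse}
\|\bbeta^{(a)}_{S^c}\|_1\le s\lambda_a,\qquad\|\bbeta^{(b)}_{S^c}\|_1\le s\lambda_b,
\end{equation}
whose left sides vanish under that definition. Hence $S$ and $s\ge0$ may be any set and number satisfying \eqref{eq:sparse}. In particular, one may take $S=\{j:|\beta^{(a)}_j|>\lambda_a\text{ or }|\beta^{(b)}_j|>\lambda_b\}$ and $s=\max_\omega\sum_j\min\{|\beta_j^{(\omega)}|/\lambda_\omega,1\}$. This is the approximately sparse version of the theorem, proved under Condition~(*) in the appendix of \cite{bloniarz}.
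\end{rem}

The assumption $p\to\infty$ enters \cite{bloniarz} through failure probabilities of the form $2\exp(-\log p)$, which must tend to zero. The next result shows what happens without it. It is proved in Appendix~\ref{app:fixed} and is not needed for Theorem~\ref{thm:main}.

\begin{prop}\label{prop:fixed}
\textup{(a)} Suppose that $p$ is bounded, Conditions \ref{c:prob}--\ref{c:lambda} hold, $\delta_n\to0$, and the smallest eigenvalue of $\Sigma$ is bounded away from zero. Then \eqref{eq:clt} holds.

\textup{(b)} There is a sequence of populations with $p=2$, $s=1$ and $\delta_n=0$ that satisfies Conditions \ref{c:prob}--\ref{c:lambda}, and for which $\sqrt n\,(\ATElasso-ATE)$ is not bounded in probability.
\end{prop}

\begin{rem}
Part (a) includes the setting of \cite[Remark 5]{bloniarz}, where $\delta_n=0$. Whenever $s\ge1$ and $p\ge2$, the requirement $\delta_n\to0$ already follows from Condition~\ref{c:scaling}.
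\end{rem}

\section{Related work}

We keep two parts of the argument in \cite{bloniarz}. One is the split of the estimation error into a leading term and a remainder bounded by H\"older's inequality. The other is the deterministic analysis of the Lasso: our Lemma~\ref{lem:lasso} is a condensed form of the proof of their Lemma~3, based on the cone invertibility factor of Ye and Zhang \cite{yezhang}. What we replace is the probability theory, namely their extension of Massart's inequality \cite{massart}, their Lemmas 2, 6 and 7, and the central limit theorem quoted from Freedman \cite{freedman}.

Later work on the Lasso in this model also relies on a dedicated concentration inequality. Liu and Yang \cite{liuyang} reuse the one in \cite{bloniarz}. Zhu, Liu and Yang \cite{zhu}, who treat blocked and rerandomized experiments with $p\to\infty$, derive theirs from an inequality of Bobkov \cite{bobkov}. Wager et al.\ \cite{wager} allow weaker sparsity, but assume that the individuals are randomly sampled. The tail bound \eqref{eq:tail} below is not new as an inequality. Sharper versions follow from the work of Barber \cite{barber}, who averages a martingale bound over orderings, and of Lee and Kim \cite{leekim}, who reduce to a hypergeometric problem. Those arguments are longer and do not give the normal limit.

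The coupling and the mean square bound \eqref{eq:l2} are due to H\'ajek \cite{hajek}. Lu, Yang and Wang \cite{lu} use the coupling to obtain limit laws for a debiased regression adjustment. For two groups of equal size, Tolstikhin, Zhivotovskiy and Blanchard \cite[proof of Theorem 3]{tzb} obtained the identity \eqref{eq:cond} by a counting argument, and combined it with Jensen's inequality to compare Rademacher complexities. They also announce that their results extend to unequal groups. We derive the identity for all group sizes from symmetry. Our contribution is to observe that \eqref{eq:cond} and \eqref{eq:l2} together supply everything Theorem~\ref{thm:main} needs, with the constants of Condition~\ref{c:lambda} intact. We have not seen the example in Proposition~\ref{prop:fixed}(b) elsewhere.

\section{Discussion}

The asymptotic normality of the Lasso-adjusted estimator requires no probability theory for finite populations beyond one elementary coupling. The constant $\tau$ in Condition~\ref{c:lambda} comes from the block decomposition in \cite{bloniarz} and plays no role here: our proof works equally with $\tau=0$. The growth of $p$ does play a role. When $p$ is fixed, the penalty exceeds the noise level only by a bounded factor, and with probability bounded away from zero the Lasso can fit a covariate whose variation comes almost entirely from a few individuals in the other group. We have not revisited the variance estimators of \cite{bloniarz}, which are the subject of separate theorems there.

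\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We use two classical facts.
\begin{itemize}
\item \emph{Hoeffding's lemma} \cite{hoeffding}. If $Y$ has mean zero and takes values in an interval of length $\ell$, then $E\exp(Y)\le\exp(\ell^2/8)$.
\item \emph{Lyapunov's theorem} \cite[Theorem 27.3]{billingsley}. Consider a triangular array with independent, mean-zero entries in each row. If the row sums of the variances tend to $\sigma^2$ and the row sums of the fourth moments tend to zero, then the row sums converge in distribution to $\mathcal N(0,\sigma^2)$. (For $\sigma=0$ this is Chebyshev's inequality.)
\end{itemize}
Write $\pi=n_A/n\in(0,1)$ and $T=(T_1,\dots,T_n)$.

\begin{lem}\label{lem:coupling}
The assignment $T$ can be constructed together with independent Bernoulli$(\pi)$ variables $W_1,\dots,W_n$ so that, for a constant $\kappa$ with $0\le1-\kappa\le\{4n\pi(1-\pi)\}^{-1/2}$,
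\begin{align}
E[W_i-\pi\mid T]&=\kappa\,(T_i-\pi)&&\text{for all }i,\label{eq:cond}\\
E\Big(\sum_i(W_i-T_i)z_i\Big)^2&\le\|\bz\|_2^2/\sqrt n&&\text{for all }\bz\in\mathbb R^n\text{ with }\bar z=0.\label{eq:l2}
\end{align}
\end{lem}

\begin{proof}
Draw $W=(W_1,\dots,W_n)$ and let $N=\sum_iW_i$. Obtain $T$ from $W$ by changing $N-n_A$ uniformly chosen ones to zeros if $N\ge n_A$, and $n_A-N$ uniformly chosen zeros to ones otherwise. The law of $(W,T)$ is invariant under relabeling the individuals, so $T$ has the required uniform distribution. Put $D_i=W_i-T_i$. Since $\sum_i|D_i|=|N-n_A|$,
\[
d:=P(D_i\ne0)=n^{-1}E|N-n_A|\le\sqrt{\pi(1-\pi)/n}.
\]
As $ED_i=0$, each of the values $\pm1$ has probability $d/2$. By the invariance, $E[D_i\mid T]$ depends on $T$ only through $T_i$. It therefore equals $-d/(2\pi)$ when $T_i=1$ and $d/(2(1-\pi))$ when $T_i=0$. This is \eqref{eq:cond} with $\kappa=1-d/(2\pi(1-\pi))$.

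All nonzero $D_i$ have the same sign, so $ED_1D_2\ge0$. For $\bar z=0$, exchangeability gives $E(\sum_iD_iz_i)^2=(d-ED_1D_2)\|\bz\|_2^2\le d\|\bz\|_2^2$, which implies \eqref{eq:l2}.
\end{proof}

Under Condition~\ref{c:prob} we have $\kappa\to1$, and we take $n$ large enough that $\kappa>0$. Let $\bz\in\mathbb R^n$ satisfy $n^{-1}\|\bz\|_2^2\le V$, and note that $n_A(\bar z_A-\bar z)=\sum_i(T_i-\pi)z_i$. By \eqref{eq:cond}, Jensen's inequality and Hoeffding's lemma, for every real $u$,
\[
E\exp\big\{u\kappa n_A(\bar z_A-\bar z)\big\}\le E\exp\Big\{u\sum_i(W_i-\pi)z_i\Big\}\le\exp(u^2nV/8).
\]
Markov's inequality with $u=\pm4\kappa\pi r/V$ then gives, for $r>0$,
\begin{equation}\label{eq:tail}
P\big(|\bar z_A-\bar z|>r\big)\le2\exp\big(-2\kappa^2\pi^2nr^2/V\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Shifting the covariates changes neither the estimator nor the conditions, so assume $\bar\bx=0$. With $\bh^{(\omega)}=\hat\bbeta^{(\omega)}-\bbeta^{(\omega)}$, equations \eqref{eq:estimator} and \eqref{eq:decomp} give
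\begin{equation}\label{eq:split}
\sqrt n\,\big(\ATElasso-ATE\big)=\sqrt n\,\big(\bar e^{(a)}_A-\bar e^{(b)}_B\big)-\sqrt n\,\bar\bx_A^T\bh^{(a)}+\sqrt n\,\bar\bx_B^T\bh^{(b)}.
\end{equation}

\emph{The leading term.} Let $z_i=e_i^{(a)}/\pi+e_i^{(b)}/(1-\pi)$. Then $\bar z=0$, the average $n^{-1}\sum_iz_i^4$ is bounded, and the first term of \eqref{eq:split} equals $n^{-1/2}\sum_i(T_i-\pi)z_i$. By \eqref{eq:l2} it differs by $o_p(1)$ from $n^{-1/2}\sum_i(W_i-\pi)z_i$. The summands here are independent with mean zero. Their variances add up to
\[
\frac{\pi(1-\pi)}{n}\|\bz\|_2^2=\frac{1-\pi}{\pi}\sigma^2_{e^{(a)}}+\frac{\pi}{1-\pi}\sigma^2_{e^{(b)}}+2\sigma_{e^{(a)}e^{(b)}}\to\sigma^2,
\]
and their fourth moments add up to $O(1/n)$. By Lyapunov's theorem, the leading term converges in distribution to $\mathcal N(0,\sigma^2)$.

\emph{The remainder.} The two groups play symmetric roles, so it suffices to show that $\sqrt n\,\bar\bx_A^T\bh^{(a)}=o_p(1)$. Drop the label $a$, and write $t=t_A$ and
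\[
G=\frac1{n_A}\sum_{i\in A}\bx_i\bx_i^T-\bar\bx_A\bar\bx_A^T,\qquad
\bg=\frac1{n_A}\sum_{i\in A}\bx_ie_i-\bar\bx_A\bar e_A .
\]
Consider the at most $p^2+2p$ vectors with $i$th entries $x_{ij}x_{ik}$, $x_{ij}e_i$ and $L^{1/4}x_{ij}$. Each has mean square at most $L$, by Condition~\ref{c:moment} and the Cauchy-Schwarz inequality. For large $n$, \eqref{eq:tail} with $r=t$ and $V=L$ has right side
\[
2\exp\{-4\kappa^2(\pi/p_A)^2\log p\}\le2p^{-3}.
\]
As $p\to\infty$, with probability tending to one every one of these vectors has its average over $A$ within $t$ of its population average. Also $|\bar e_A|\le L^{1/4}$ with probability tending to one, again by \eqref{eq:tail}. When both events occur,
\begin{equation}\label{eq:good}
\|\bar\bx_A\|_\infty\le L^{-1/4}t,\qquad
\|\bg\|_\infty\le\delta_n+2t\le\eta\lambda,\qquad
\|G-\Sigma\|_{\max}\le t+L^{-1/2}t^2 .
\end{equation}
The following deterministic lemma is proved in Appendix~\ref{app:lasso}.

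\begin{lem}\label{lem:lasso}
Assume Condition~\ref{c:cone} and \eqref{eq:sparse}, and let $0<\eta<\theta:=(\xi-1)/(\xi+1)$ and $\lambda>0$. If $\|\bg\|_\infty\le\eta\lambda$ and $(1+\xi)Cs\|G-\Sigma\|_{\max}\le1/2$, then
\[
\|\bh\|_1\le Ks\lambda,\qquad K=\max\{2/(\theta-\eta),\,4(1+\xi)C\}.
\]
\end{lem}

Condition~\ref{c:scaling} gives $s(t+L^{-1/2}t^2)\to0$, so for large $n$ the lemma applies whenever \eqref{eq:good} holds. Since $\lambda\le M(3t+\delta_n)$, we conclude that with probability tending to one
\[
\sqrt n\,|\bar\bx_A^T\bh|\le\sqrt n\,L^{-1/4}t\cdot Ks\lambda
=O\Big(\frac{s\log p}{\sqrt n}+s\,\delta_n\sqrt{\log p}\Big)=o(1).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:lasso}}\label{app:lasso}

\begin{proof}
After substituting \eqref{eq:decomp}, the optimality condition for the Lasso reads
\begin{equation}\label{eq:kkt}
\bg-G\bh=\lambda\bv,\qquad\text{where }\|\bv\|_\infty\le1\text{ and }\bv^T\hat\bbeta=\|\hat\bbeta\|_1 .
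\end{equation}
Suppose first that $\|\bh_{S^c}\|_1\le\xi\|\bh_S\|_1$. By \eqref{eq:kkt}, $\|G\bh\|_\infty\le2\lambda$, so Condition~\ref{c:cone} yields
\[
\|\bh\|_1\le(1+\xi)Cs\|\Sigma\bh\|_\infty\le(1+\xi)Cs\big(2\lambda+\|G-\Sigma\|_{\max}\|\bh\|_1\big)\le2(1+\xi)Cs\lambda+\tfrac12\|\bh\|_1 .
\]
Thus $\|\bh\|_1\le4(1+\xi)Cs\lambda$.

Otherwise $\|\bh_{S^c}\|_1-\|\bh_S\|_1\ge\theta\|\bh\|_1$. The matrix $G$ is a sample covariance matrix, so $\bh^TG\bh\ge0$. Multiplying \eqref{eq:kkt} by $\bh^T/\lambda$ and using the triangle inequality and \eqref{eq:sparse}, we get
\[
\eta\|\bh\|_1\ge\bh^T\bv\ge\|\bbeta+\bh\|_1-\|\bbeta\|_1\ge\|\bh_{S^c}\|_1-\|\bh_S\|_1-2\|\bbeta_{S^c}\|_1\ge\theta\|\bh\|_1-2s\lambda .
\]
Thus $\|\bh\|_1\le2s\lambda/(\theta-\eta)$.
\end{proof}

\section{Proof of Proposition \ref{prop:fixed}}\label{app:fixed}

\begin{proof}[Proof of (a)]
The analysis of the leading term in \eqref{eq:split} did not involve $p$. For the remainder, there are now boundedly many averages to control, so \eqref{eq:tail} and $\delta_n\to0$ give $\sqrt n\,\bar\bx_A=O_p(1)$, $G-\Sigma=o_p(1)$ and $\bg=o_p(1)$. Condition~\ref{c:lambda} gives $\lambda\to0$, so $G\bh=o_p(1)$ by \eqref{eq:kkt}. The eigenvalue assumption then implies $\bh=o_p(1)$, and hence $\sqrt n\,\bar\bx_A^T\bh=o_p(1)$. The control group is treated in the same way.
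\end{proof}

\begin{proof}[Proof of (b)]
Let $m$ be a fixed multiple of $4$, to be chosen below, and let $n\ge2m$ run through the multiples of $4$. Put $n_A=n/2$ and $\epsilon=\sqrt{m/n}$. Set $b_i=0$ for all $i$, and
\[
(x_{i1},x_{i2},a_i)=\begin{cases}(0,\ \epsilon^{-1/2},\ -\epsilon^{-1/2}),&i\le m,\\ (u_i,\ \epsilon y_i,\ u_i+y_i),&i>m,\end{cases}
\]
where $(u_i,y_i)$ takes each of the four values in $\{-1,1\}^2$ equally often. Take $\bbeta^{(a)}=(1,0)^T$ and $\bbeta^{(b)}=0$, so that $S=\{1\}$, $s=1$ and $e^{(b)}=0$.

We first check the conditions. We have $\bar x_1=0$, $\bar x_2=\epsilon^{3/2}$, $\bar a=-\epsilon^{3/2}$ and $e_i^{(a)}=a_i-x_{i1}+\epsilon^{3/2}$. The first covariate is uncorrelated with the second and with $e^{(a)}$. The covariance of the second with $e^{(a)}$ is $-\epsilon+(1-\epsilon^2)\epsilon+\epsilon^3=0$. Hence $\delta_n=0$, and Condition~\ref{c:scaling} holds. The uncentered fourth moments of $x_{i1}$, $x_{i2}$ and $a_i-x_{i1}$ are at most $2$, so Condition~\ref{c:moment} holds with $L=32$. Condition~\ref{c:limit} holds with $\sigma^2_{e^{(a)}}\to1$. As $\Sigma$ is diagonal and $\Sigma_{11}\ge1/2$, Condition~\ref{c:cone} holds with $C=2$ and any $\xi$. None of these constants depends on $m$. Therefore Condition~\ref{c:lambda} holds with $\lambda_a=\lambda_b=c/\sqrt n$ for a constant $c$ that does not depend on $m$. Choose $m\ge4c^2$, so that $\lambda_a/\epsilon\le1/2$.

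Now condition on the event that the first $m$ individuals are all controls. Its probability tends to $2^{-m}>0$. On this event $A$ is a uniform sample from the other $n-m$ individuals. By \eqref{eq:tail}, $\bar u_A$ and $\bar y_A$ are $O_p(n^{-1/2})$, and the sample covariance matrix $H$ of $(u_i,y_i)$ over $A$ tends to the identity in probability. In the coordinates $\bphi=(\beta_1,\epsilon\beta_2)^T$, the Lasso objective for the treatment group is
\[
\tfrac12(\mathbf 1-\bphi)^TH(\mathbf 1-\bphi)+\lambda_a|\phi_1|+(\lambda_a/\epsilon)|\phi_2|,\qquad\mathbf 1=(1,1)^T.
\]
Its minimizer satisfies $\|H(\mathbf 1-\hat\bphi)\|_\infty\le1/2$. Hence $\hat\bphi=O_p(1)$ and $\hat\phi_2\ge1/2-o_p(1)$. Since $\hat\bbeta^{(b)}=0$, definition \eqref{eq:estimator} gives
\[
\ATElasso-ATE=(1-\hat\phi_1)\bar u_A+(1-\hat\phi_2)\bar y_A+\epsilon^{1/2}\hat\phi_2+\epsilon^{3/2}.
\]
Multiplied by $\sqrt n$, this equals $(mn)^{1/4}\hat\phi_2+O_p(1)$, which tends to infinity in conditional probability. The conditioning event has probability bounded away from zero, so the claim follows.
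\end{proof}

\begin{thebibliography}{99}

\bibitem{barber} R.~F. Barber. Hoeffding and Bernstein inequalities for weighted sums of exchangeable random variables. arXiv:2404.06457, 2024.

\bibitem{billingsley} P. Billingsley. \emph{Probability and Measure}, 3rd edition. Wiley, 1995.

\bibitem{bloniarz} A. Bloniarz, H. Liu, C.-H. Zhang, J. Sekhon and B. Yu. Lasso adjustments of treatment effect estimates in randomized experiments. \emph{Proc. Natl. Acad. Sci. USA} 113:7383--7390, 2016. Statements and numbering refer to the preprint arXiv:1507.03652.

\bibitem{bobkov} S.~G. Bobkov. Concentration of normalized sums and a central limit theorem for noncorrelated random variables. \emph{Ann. Probab.} 32:2884--2907, 2004.

\bibitem{freedman} D.~A. Freedman. On regression adjustments in experiments with several treatments. \emph{Ann. Appl. Stat.} 2:176--196, 2008.

\bibitem{hajek} J. H\'ajek. Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5:361--374, 1960.

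\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.

\bibitem{leekim} S. Lee and I. Kim. A sharper Hoeffding bound for weighted sums of exchangeable random variables. arXiv:2608.04900, 2026.

\bibitem{lin} W. Lin. Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Ann. Appl. Stat.} 7:295--318, 2013.

\bibitem{liuyang} H. Liu and Y. Yang. Penalized regression adjusted causal effect estimates in high dimensional randomized experiments. arXiv:1809.08732, 2018.

\bibitem{lu} X. Lu, F. Yang and Y. Wang. Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. arXiv:2309.02073, 2023.

\bibitem{massart} P. Massart. Rates of convergence in the central limit theorem for empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22:381--423, 1986.

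\bibitem{rubin} D.~B. Rubin. Estimating causal effects of treatments in randomized and nonrandomized studies. \emph{J. Educ. Psychol.} 66:688--701, 1974.

\bibitem{neyman} J. Splawa-Neyman. On the application of probability theory to agricultural experiments. Essay on principles. Section 9 (1923). Translated in \emph{Statist. Sci.} 5:465--472, 1990.

\bibitem{tibshirani} R. Tibshirani. Regression shrinkage and selection via the lasso. \emph{J. R. Stat. Soc. Ser. B} 58:267--288, 1996.

\bibitem{tzb} I. Tolstikhin, N. Zhivotovskiy and G. Blanchard. Permutational Rademacher complexity: a new complexity measure for transductive learning. arXiv:1505.02910, 2015.

\bibitem{wager} S. Wager, W. Du, J. Taylor and R. Tibshirani. High-dimensional regression adjustments in randomized experiments. arXiv:1607.06801, 2016.

\bibitem{yezhang} F. Ye and C.-H. Zhang. Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in $\ell_r$ balls. \emph{J. Mach. Learn. Res.} 11:3519--3540, 2010.

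\bibitem{zhu} K. Zhu, H. Liu and Y. Yang. Design-based theory for Lasso adjustment in randomized block experiments and rerandomized experiments. arXiv:2109.11271, 2021.

\end{thebibliography}

\end{document}
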